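\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title[Primitive polynomials of small height]{Primitive polynomials of small height modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $p$ be a prime and let $f\in\Z[T]$ be a polynomial of degree $d$ whose leading coefficient is prime to $p$. The {\it height} of $f$ is the largest absolute value of its coefficients. We call $f$ {\it primitive modulo $p$} if its reduction is irreducible and each of its roots generates the cyclic group $\F_{p^d}^\times$. Write $h_d(p)$ for the least height of a polynomial of degree $d$ which is primitive modulo $p$, and $h_d^*(p)$ for the least height of a monic one. Then $h_d(p)\le h_d^*(p)$.

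The number $h_1^*(p)$ is the least absolute value of a primitive root, and Burgess [Bu] showed that it is $O(p^{1/4+\e})$. One expects $h_d^*(p)=O(p^\e)$ for every fixed $d$. For general $d$, however, the known bounds do not pass the square root of $p$, even if the polynomial is only required to be irreducible. This leads to the question:
\begin{equation}\label{q}
\text{Is there $\theta<1/2$ such that $h_d^*(p)\ll_d p^{\theta}$ for every $d$ and every prime $p$?}
\end{equation}

Under the extended Riemann hypothesis, the construction of Adleman and Lenstra [AL] gives irreducible polynomials whose height is bounded by a power of $\log p$. Unconditionally, Shparlinski obtained the exponent $d/(d+1)+\e$ for primitive polynomials and $2/3+\e$ for irreducible ones (see [Sh1]). He later lowered the second exponent to $1/2+\e$ by counting irreducible trinomials in boxes [Sh2]. Kurlberg and Rosenzweig [KR] found the distribution of all factorization types of trinomials when one coefficient runs over an interval of length $p^{1/2+\e}$. To our knowledge no exponent below $1/2$ has been published for general $d$.

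We answer \eqref{q} affirmatively with any $\theta>1/3$. When the leading coefficient may vary, we reach Burgess's exponent $1/4$ in every degree. The expected bound $O(p^\e)$ remains open, as it does for $d=1$.

Let $\lambda$ be a partition of $d$ with $m_i$ parts equal to $i$. We say that $f$ has {\it type $\lambda$} if its reduction is separable and has $m_i$ irreducible factors of degree $i$ for each $i$. Set $z_\lambda=\prod_i i^{m_i}m_i!$, so that $1/z_\lambda$ is the proportion of permutations of cycle type $\lambda$ in $S_d$.

\begin{Thm}\label{T}
For every $\e>0$ there is $\delta>0$ with the following property. Let $d\ge2$, let $p$ be a prime, and let $A,B,C<p^{1/2}$ be positive integers with
\begin{equation}\label{range}
B\ge p^{1/4+\e}\quad\text{and}\quad AB^2C\ge p^{1+\e}.
\end{equation}
Among the trinomials
$$cT^d+aT^{d-1}+b\qquad(1\le a\le A,\ \ 1\le b\le B,\ \ 1\le c\le C),$$
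\begin{itemize}
\item[(1)] the number of those of a given type $\lambda$ is
$$\frac{ABC}{z_\lambda}\bigl(1+O_{d,\e}(p^{-\delta})\bigr);$$
\item[(2)] the number of those which are primitive modulo $p$ is
$$\frac{\varphi(p^d-1)}{d\,(p^d-1)}\,ABC\,\bigl(1+O_{d,\e}(p^{-\delta})\bigr).$$
\end{itemize}
In particular, for every $d\ge2$ and $\e>0$,
$$h_d(p)\ll_{d,\e}p^{1/4+\e}\quad\text{and}\quad h_d^*(p)\ll_{d,\e}p^{1/3+\e}.$$
\end{Thm}

The proof shifts the constant term by products $uv$. This device goes back to Vinogradov, Burgess and Karatsuba. It was applied to algebraic exponential sums by Friedlander and Iwaniec [FI], Fouvry and Michel [FM], and Kowalski, Michel and Sawin [KMS]. It leads to complete sums in two variables, for which square-root cancellation is needed. Xu [Xu] introduced the idea of estimating such sums through their moments over all extensions of $\F_p$. Fouvry, Kowalski, Michel and Sawin [FKMS] combined these two ideas to bound bilinear sums for a large class of sheaves, under structural hypotheses on the monodromy group. Theirs is the closest earlier work in method.

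The sheaves which detect primitivity have monodromy groups that vary with $p$, and we do not determine these groups. We use instead the fact that the sheaves have only three singular points. The complete sums are then sums over configuration spaces, and their cohomology is locally constant as long as the shifts are distinct. A second moment estimate therefore bounds every one of them, with no exceptional set of shifts.

\section{Sums of trace functions with three singular points}
Fix a prime $\ell\ne p$ and identify $\Ql$ with $\mathbb C$. Let $\Omega=\A^1\setminus\{0,1\}$ over $\F_p$. A lisse $\Ql$-sheaf on a connected variety over $\F_p$ will be called {\it admissible} if its arithmetic monodromy group is finite of order prime to $p$. Such a sheaf is tame, pure of weight $0$, and arithmetically and geometrically semisimple. Duals, tensor products and pullbacks of admissible sheaves are admissible.

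Let $\cF$ be an admissible sheaf on $\Omega$ and let $q$ be a power of $p$. For $t\in\Omega(\F_q)$, denote by $K_\cF(t;q)$ the trace of Frobenius at $t$, and put $K_\cF(0;q)=K_\cF(1;q)=0$. We omit $q$ when $q=p$. We have $|K_\cF|\le\rk\cF$ and $K_{\cF^\vee}=\overline{K_\cF}$. We call $\cF$ {\it essential} if each of its geometric irreducible constituents is ramified both at $0$ and at $1$. The dual of an essential sheaf is essential.

Theorem \ref{T} rests on the two estimates below. The first is used to prove the second.

\begin{Prop}\label{complete}
Let $\cF_1,\dots,\cF_k$ be nonzero admissible sheaves on $\Omega$ of rank at most $R$, at least three of which are essential. For all distinct $v_1,\dots,v_k\in\F_p$,
$$\sum_{\substack{x,y\in\F_p\\ x\ne y}}\ \prod_{j=1}^kK_{\cF_j}\Bigl(\frac{v_j-x}{y-x}\Bigr)\ll_{k,R}p.$$
\end{Prop}

\begin{Prop}\label{short}
For every $\e>0$ there is $\eta>0$ with the following property. Let $d,p,A,B,C$ be as in Theorem \ref{T} and let $\kappa\in\F_p^\times$. If $\cF$ is an admissible sheaf on $\Omega$ of rank at most $R$ with no geometrically trivial constituent, then
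$$\sum_{a\le A}\sum_{c\le C}\Bigl|\sum_{b\le B}K_\cF(\kappa\, b\,c^{d-1}a^{-d})\Bigr|\ll_{d,R,\e}ABC\,p^{-\eta}.$$
\end{Prop}

Besides the Grothendieck--Lefschetz trace formula, we need the following standard results. Cohomology and Euler characteristics are always taken over $\Fb$.

\begin{Thm}\label{coh}
Let $\pi:X\to Z$ be a morphism of smooth connected varieties over $\F_p$, and let $\cL$ be a lisse sheaf on $X$.
\begin{itemize}
\item[(1)] {\rm [De, 3.3.1]} If $\cL$ is pure of weight $0$, then $R^i\pi_!\cL$ is mixed with integer weights at most $i$.
\item[(2)] {\rm [De, 3.4.1]} A lisse sheaf which is mixed with integer weights has an increasing filtration by lisse subsheaves $W_i$ such that $W_i/W_{i-1}$ is pure of weight $i$.
\item[(3)] {\rm [Ka, 4.7.1]} If $\cL$ is admissible and $X$ is the complement of a relative normal crossings divisor in a smooth proper $Z$-scheme, then every $R^i\pi_!\cL$ is lisse.
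\item[(4)] {\rm (Deligne, see [Il, \S2])} If $\cL$ is admissible, then $\chi_c(X,\cL)=\rk(\cL)\,\chi_c(X)$.
\end{itemize}
\end{Thm}

\begin{Thm}[{[Bu]}]\label{burgess}
For every $\e>0$ there is $\eta>0$ such that, for every nontrivial character $\psi$ modulo $p$, every integer $n$ and every $B\ge p^{1/4+\e}$,
$$\sum_{b\le B}\psi(n+b)\ll_\e Bp^{-\eta}.$$
\end{Thm}

\noindent{\bf Proof of Proposition \ref{complete}.}
We begin with a remark on curves. Let $D$ be the complement of $n\ge1$ points in $\PP^1$, and let $\cA,\cB$ be admissible sheaves on $D$. Suppose that at one of the removed points $\cB$ is unramified, while every geometric constituent of $\cA$ is ramified. The image of a geometric homomorphism $\cB^\vee\to\cA$ is unramified at that point, so it is zero. Hence $\cA\otimes\cB$ has no geometric invariants, and by semisimplicity no coinvariants. With Theorem \ref{coh}(4) this gives
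\begin{equation}\label{curve}
\begin{gathered}
H^0_c(D,\cA\otimes\cB)=H^2_c(D,\cA\otimes\cB)=0,\\
\dim H^1_c(D,\cA\otimes\cB)=(n-2)\rk(\cA\otimes\cB).
\end{gathered}
\end{equation}

For $v=(v_1,\dots,v_k)\in\F_q^k$ set
$$S(v;q)=\sum_{\substack{x,y\in\F_q\\ x\ne y}}\ \prod_{j=1}^kK_{\cF_j}\Bigl(\frac{v_j-x}{y-x};q\Bigr).$$
Expanding the square, we find that $\sum_{v\in\F_q^k}|S(v;q)|^2$ equals
$$\sum_{\substack{x\ne y\\ x'\ne y'}}\ \prod_{j=1}^k\ \sum_{w\in\F_q}K_{\cF_j}\Bigl(\frac{w-x}{y-x};q\Bigr)\overline{K_{\cF_j}\Bigl(\frac{w-x'}{y'-x'};q\Bigr)}.$$
Each sum over $w$ is $O(q)$, and at most $2q^2$ quadruples satisfy $\{x,y\}=\{x',y'\}$. For any other quadruple, one of $x,y$ lies outside $\{x',y'\}$. If $\cF_j$ is essential, \eqref{curve} applies at this point to the pullbacks of $\cF_j$ and $\cF_j^\vee$ to $\A^1\setminus\{x,y,x',y'\}$. The sum over $w$ is then $O(q^{1/2})$ by Theorem \ref{coh}(1). There are at least three such $j$, so
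\begin{equation}\label{second}
\sum_{v\in\F_q^k}|S(v;q)|^2\ll q^{2+k}+q^{4+k-3/2}\ll q^{k+5/2}.
\end{equation}

We next interpret $S(v;q)$ cohomologically. Let $Z\subset\A^k$ be the variety of $k$-tuples with distinct entries. Let $X\subset\A^2\times Z$ consist of the points $(x,y,v)$ with $k+2$ distinct entries, and let $\pi:X\to Z$ be the projection. The maps $t_j=(v_j-x)/(y-x)$ send $X$ to $\Omega$, and
$$\cL=t_1^*\cF_1\otimes\dots\otimes t_k^*\cF_k$$
is admissible, of some rank $\rho\le R^k$. For $v\in Z(\F_q)$, the number $S(v;q)$ is the sum of the Frobenius traces of $\cL$ over the $\F_q$-points of the fiber $X_v$.

The surface $X_v$ is smooth and affine, so $H^i_c(X_v,\cL)=0$ for $i<2$. Consider the projection
$$g:X_v\to D_v=\A^1\setminus\{v_1,\dots,v_k\},\qquad g(x,y)=x.$$
Its fiber over $x$ is $\A^1\setminus\{x,v_1,\dots,v_k\}$, on which every $t_j$ is a M\"obius function of $y$. Choose $j$ with $\cF_j$ essential. At $y=v_j$ we have $t_j=1$, whereas $t_i\notin\{0,1,\infty\}$ for $i\ne j$. By \eqref{curve}, $R^ig_!\cL$ vanishes for $i\ne1$, and the stalks of $R^1g_!\cL$ have dimension $k\rho$. It follows that $H^4_c(X_v,\cL)=0$ and that
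$$\dim H^3_c(X_v,\cL)=\dim H^2_c(D_v,R^1g_!\cL)\le k\rho.$$
Since $\chi_c(X_v)=k(k-1)$, Theorem \ref{coh}(4) now gives $\dim H^2_c(X_v,\cL)\le k^2\rho$.

The complement of $X$ in $\PP^1\times\PP^1\times Z$ is the union of the divisors
$$x=v_j,\qquad y=v_j,\qquad x=\infty,\qquad y=\infty,\qquad x=y.$$
Any two of these meet transversally or not at all. Three of them meet only along the $k+1$ disjoint sections $(v_j,v_j)$ and $(\infty,\infty)$. Blowing up these sections exhibits $X$ as the complement of a relative normal crossings divisor in a smooth proper $Z$-scheme. By Theorem \ref{coh}(1)--(3), the sheaf $R^3\pi_!\cL$ is lisse on all of $Z$, and its quotient $\cG=R^3\pi_!\cL/W_2$ is lisse and pure of weight $3$. Let $G(v;q)$ be the trace of Frobenius on $\cG$ at $v$. The trace formula and the above bounds on dimensions give
\begin{equation}\label{main}
S(v;q)=-G(v;q)+O_{k,R}(q)\qquad\text{for all }v\in Z(\F_q).
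\end{equation}

It remains to show that $\cG=0$. Suppose not. We keep $p$ and the sheaves fixed, and let $q=p^n$ with $n\to\infty$. By purity, $q^{-3}|G(v;q)|^2$ is the Frobenius trace of $\cG\otimes\cG^\vee$, which is pure of weight $0$. The variety $Z$ is smooth and geometrically connected of dimension $k$. Thus the trace formula and Theorem \ref{coh}(1) yield
$$\sum_{v\in Z(\F_q)}|G(v;q)|^2=q^{k+3}\bigl(\gamma_1^n+\dots+\gamma_m^n+O(q^{-1/2})\bigr),$$
where the $\gamma_i$ are the eigenvalues of Frobenius on the geometric coinvariants of $\cG\otimes\cG^\vee$. They have absolute value one. Also $m\ge1$, because $\cG\otimes\cG^\vee$ maps onto the constant sheaf. There are arbitrarily large $n$ for which all the $\gamma_i^n$ are close to $1$, and for these $n$ the sum is at least $q^{k+3}/2$. By \eqref{second} and \eqref{main}, the same sum is $O(q^{k+5/2})$. This contradiction shows that $\cG=0$, and \eqref{main} with $q=p$ is the proposition.

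\medskip
\noindent{\bf Proof of Proposition \ref{short}.}
We may assume that $p$ is large and that $\cF$ is arithmetically irreducible. Write $K=K_\cF$ and $m(a,c)=\kappa c^{d-1}a^{-d}\in\F_p^\times$, and let $W$ be the sum to be estimated.

For $t_0\in\{0,1\}$, the inertia groups above $t_0$ generate a normal subgroup of the arithmetic monodromy group. Its invariants are therefore zero or all of $\cF$. Hence $\cF$ is essential unless it is unramified at $0$ or at $1$.

Suppose first that $\cF$ is unramified at one of these points, and let $t_0$ be the other. Then $\cF$ extends to a tame sheaf on $\A^1\setminus\{t_0\}\cong\Gm$, which is geometrically a sum of nontrivial Kummer sheaves. Frobenius permutes the isotypic components. A component which is not fixed contributes nothing to the trace, and a fixed component corresponds to a nontrivial character of $\F_p^\times$. So
$$K(t)=\sum_{\psi\ne1}c_\psi\,\psi(t-t_0)\quad\text{for }t\in\Omega(\F_p),\qquad\text{with }\sum_\psi|c_\psi|\le R.$$
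We have $\psi(bm-t_0)=\psi(m)\psi(b-t_0/m)$, and for given $m\ne0$ at most one $b\le B$ has $bm\notin\Omega(\F_p)$. The proposition follows in this case from Theorem \ref{burgess}.

From now on $\cF$ is essential. Note that $\e<1/4$, since $p^{1/4+\e}\le B<p^{1/2}$. Put
$$l=1+\lceil4/\e\rceil,\qquad U=\lfloor Bp^{-\e/2}\rfloor,\qquad V=\lceil p^{1/(l-1)}\rceil.$$
Then $1\le U\le B$ and $V<p$, and by \eqref{range},
\begin{equation}\label{param}
UV\le2Bp^{-\e/4}\quad\text{and}\quad ABCU\gg p^{1+\e/2}.
\end{equation}
For positive integers $u\le U$ and $v\le V$, replacing $b$ by $b+uv$ changes each inner sum of $W$ by $O(UV)$. Averaging over $u$ and $v$, we get
\begin{equation}\label{shift}
W\le\frac1{UV}\sum_{r\in\F_p}\sum_{s\in\F_p^\times}\nu(r,s)\Bigl|\sum_{v\le V}K(s(r+v))\Bigr|+O(ABC\,p^{-\e/4}).
\end{equation}
Here $\nu(r,s)$ is the number of $(a,b,c,u)$ in our ranges with $b/u=r$ and $u\,m(a,c)=s$ in $\F_p$. Clearly $\sum\nu(r,s)=ABCU$. We claim that
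\begin{equation}\label{nu}
\sum_{r,s}\nu(r,s)^2\ll_d ABCU(\log p)^2.
\end{equation}

For a positive integer $N<p^{1/2}$ and $\xi\in\F_p^\times$, let $r_N(\xi)$ be the number of pairs $1\le n,n'\le N$ with $n/n'=\xi$. A congruence $n_1n_2\equiv n_3n_4\pmod p$ with all $1\le n_i\le N$ is an equality of integers, and this equation has $O(N^2\log 2N)$ solutions. Therefore
$$\sum_\xi r_N(\xi)^2\ll N^2\log p.$$
The left side of \eqref{nu} counts the solutions of
$$b/b'=u/u',\qquad (c/c')^{d-1}=(u'/u)(a/a')^d.$$
By the Cauchy--Schwarz inequality, the first equation has $\sum_\xi r_B(\xi)r_U(\xi)\ll BU\log p$ solutions. For fixed $u,u'$, the second has $\sum r_A(\xi)r_C(\zeta)$ solutions, the sum being over the pairs with $\zeta^{d-1}=(u'/u)\xi^d$. As $d\ge2$, each $\xi$ and each $\zeta$ occurs in at most $d$ such pairs. The Cauchy--Schwarz inequality bounds this sum by $O(dAC\log p)$, which proves \eqref{nu}.

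Next we show that
\begin{equation}\label{moment}
M:=\sum_{r\in\F_p}\sum_{s\in\F_p^\times}\Bigl|\sum_{v\le V}K(s(r+v))\Bigr|^{2l}\ll_{l,R}V^{2l}p.
\end{equation}
The substitution $x=-r$, $y=-r+1/s$ is a bijection onto the pairs with $x\ne y$, and it gives $s(r+v)=(v-x)/(y-x)$. Expand $M$ as a sum over $2l$-tuples of integers in $[1,V]$. Consider a tuple whose distinct entries are $v_1,\dots,v_k$; these are also distinct modulo $p$. Suppose that $v_j$ occurs $n_j$ times in a factor $K$ and $n_j'$ times in a factor $\overline K$. The contribution of the tuple is the sum of Proposition \ref{complete} for
$$\cF_j=\cF^{\otimes n_j}\otimes(\cF^\vee)^{\otimes n_j'}.$$
The sheaf $\cF_j$ is essential when $n_j+n_j'=1$. So a tuple in which at least three values occur exactly once contributes $O(p)$. Any other tuple has at most $l+1$ distinct entries. There are $O(V^{l+1})$ of these, and each contributes $O(p^2)$. Since $V^{l-1}\ge p$, we obtain \eqref{moment}.

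By H\"older's inequality, the double sum in \eqref{shift} is at most
$$\Bigl(\sum\nu\Bigr)^{1-1/l}\Bigl(\sum\nu^2\Bigr)^{1/(2l)}M^{1/(2l)}.$$
Inserting \eqref{nu} and \eqref{moment}, and then \eqref{param}, we conclude that
$$\frac{W}{ABC}\ll\Bigl(\frac{p(\log p)^2}{ABCU}\Bigr)^{1/(2l)}+p^{-\e/4}\ll p^{-\e/(5l)}.$$

\section{Proof of Theorem \ref{T}}
We may assume that $p>d!$. Let $\Phi(T)=T^d+T^{d-1}$. Since $\Phi'(T)=T^{d-2}(dT+d-1)$, the only nonzero critical value of $\Phi$ is $\tau=\Phi((1-d)/d)\in\F_p^\times$. Put
$$P_t(T)=\Phi(T)-\tau t.$$
For $t\in\Omega$ the roots of $P_t$ are distinct and nonzero. For $f=cT^d+aT^{d-1}+b$ we have, over $\F_p$,
\begin{equation}\label{scale}
f\Bigl(\frac ac\,T\Bigr)=\frac{a^d}{c^{d-1}}\,P_t(T),\qquad\text{where }\ t=t(f)=-\tau^{-1}b\,c^{d-1}a^{-d}.
\end{equation}
In our ranges $t(f)\ne0$, and $t(f)=1$ for at most $AC$ trinomials. These are inseparable modulo $p$, and their number is absorbed by the error terms below.

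Let $E$ be an \'etale $\F_p$-algebra of degree $d$. Let $\cC_E$ be the scheme of pairs $(t,y)\in\Omega\times\operatorname{Res}_{E/\F_p}\Gm$ such that the characteristic polynomial of $y$ is $P_t$, and let $\varpi:\cC_E\to\Omega$ be the projection. Over $\Fb$ the second factor becomes $\Gm^d$, and $\cC_E$ parametrizes the orderings $(y_1,\dots,y_d)$ of the roots of $P_t$. So $\varpi$ is finite \'etale of degree $d!$, and is geometrically an $S_d$-torsor.

This covering is tame. The inertia groups at $\infty$, $0$ and $1$ are generated respectively by a $d$-cycle, a $(d-1)$-cycle and a transposition. The geometric monodromy group is thus doubly transitive and contains a transposition, so it is $S_d$. Hence $\cC_E$ is geometrically connected.

To prove (1), take $E=\prod_i(\F_{p^i})^{m_i}$. The $\F_p$-points of $\cC_E$ above $t\in\Omega(\F_p)$ correspond to the isomorphisms $\F_p[T]/(P_t)\to E$. There are $\#\operatorname{Aut}(E)=z_\lambda$ of them if $P_t$ has type $\lambda$, and none otherwise. Write $\varpi_*\Ql=\Ql\oplus\cF$. The sheaf $\cF$ is admissible of rank $d!-1$. It has no geometrically trivial constituent, because $\cC_E$ is geometrically connected. On $\Omega(\F_p)$, the indicator function of the condition that $P_t$ has type $\lambda$ is
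$$\frac{1+K_\cF(t)}{z_\lambda}.$$
Now (1) follows from \eqref{scale} and Proposition \ref{short}, for any $\delta\le\min(\eta,1/4)$.

To prove (2), take $E=\F_{p^d}$, and let $\chi$ be a character of $E^\times$ of order $n>1$. The Lang isogeny of the torus $\operatorname{Res}_{E/\F_p}\Gm$ is a geometrically connected Galois covering with group $E^\times$. It therefore gives a rank one sheaf on the torus, of order $n$ and geometrically nontrivial, whose trace function on $E^\times$ is $\chi$. Let $\cL_\chi$ be its pullback to $\cC_E$.

We claim that $\cL_\chi$ is still geometrically nontrivial. Over $\Fb$, the sheaf on the torus is the Kummer sheaf attached to an $n$-th root of a monomial $y_1^{e_1}\cdots y_d^{e_d}$, where not every $e_i$ is divisible by $n$. Suppose that $\cL_\chi$ is geometrically trivial. Then the order of this monomial at every point of the smooth completion of $\cC_E$ is divisible by $n$. At a point above $t=\infty$, every $y_i$ has a simple pole, so
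$$e_1+\dots+e_d\equiv0\pmod n.$$
For each $j$ there is a point above $t=0$ at which $y_j=-1$ and every other $y_i$ has a simple zero, so
$$e_1+\dots+e_d-e_j\equiv0\pmod n.$$
Hence $n$ divides every $e_j$, a contradiction. This proves the claim.

Set $\cF_\chi=\varpi_*\cL_\chi$. This sheaf has rank $d!$. Its monodromy group embeds in the wreath product $(\Z/n\Z)\wr S_{d!}$, whose order is prime to $p$, so it is admissible. By the claim,
$$H^0(\Omega,\cF_\chi)=H^0(\cC_E,\cL_\chi)=0,$$
and so $\cF_\chi$ has no geometrically trivial constituent. For $t\in\Omega(\F_p)$, the trace $K_{\cF_\chi}(t)$ is the sum of $\chi$ over the roots of $P_t$ if $P_t$ is irreducible, and is zero otherwise.

For any character $\chi$ of $E^\times$, let $\Sigma_\chi$ be the sum of $\chi(\alpha)$ over all pairs $(f,\alpha)$ in which $f$ is one of our trinomials, irreducible modulo $p$, and $\alpha\in E$ is a root of $f$. If $\chi$ is nontrivial, then \eqref{scale} and Proposition \ref{short} give
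$$\Sigma_\chi=\sum_{a\le A}\sum_{c\le C}\chi(a/c)\sum_{b\le B}K_{\cF_\chi}(-\tau^{-1}b\,c^{d-1}a^{-d})\ll_{d,\e}ABC\,p^{-\eta},$$
uniformly in $\chi$. We may suppose that $\eta\le1/4$. For the trivial character, part (1) with $\lambda=(d)$ gives
$$\Sigma_1=ABC\bigl(1+O_{d,\e}(p^{-\eta})\bigr).$$

Put $N=p^d-1$. The indicator function of the generators of $E^\times$ is
$$\frac{\varphi(N)}N\sum_{n\mid N}\frac{\mu(n)}{\varphi(n)}\sum_{\chi\text{ of order }n}\chi .$$
The $d$ roots of an irreducible polynomial have the same multiplicative order. The number of primitive trinomials is therefore
$$\frac{\varphi(N)}{dN}\sum_{n\mid N}\frac{\mu(n)}{\varphi(n)}\sum_{\chi\text{ of order }n}\Sigma_\chi
=\frac{\varphi(N)}{dN}\,ABC\,\bigl(1+O_{d,\e}(2^{\omega(N)}p^{-\eta})\bigr),$$
where $\omega(N)$ is the number of distinct prime factors of $N$. Since $2^{\omega(N)}\ll_{d,\eta}p^{\eta/2}$, this proves (2) with $\delta=\eta/2$.

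Finally, let $\e<1/6$ and let $p$ be large. The hypotheses of the theorem hold for $A=B=C=\lceil p^{1/4+\e}\rceil$, and also for $A=B=\lceil p^{1/3+\e}\rceil$ with $C=1$. In both cases the count in (2) is positive. The first choice gives the bound for $h_d(p)$, and the second gives the bound for $h_d^*(p)$.

\begin{thebibliography}{FKMS}

\bibitem[AL]{AL} L. M. Adleman and H. W. Lenstra, Jr., {\it Finding irreducible polynomials over finite fields}, Proc. 18th ACM Symposium on Theory of Computing (1986), 350--355.

\bibitem[Bu]{Bu} D. A. Burgess, {\it On character sums and primitive roots}, Proc. London Math. Soc. (3) {\bf 12} (1962), 179--192.

\bibitem[De]{De} P. Deligne, {\it La conjecture de Weil. II}, Publ. Math. IH\'ES {\bf 52} (1980), 137--252.

\bibitem[FI]{FI} J. B. Friedlander and H. Iwaniec, {\it Incomplete Kloosterman sums and a divisor problem}, Ann. of Math. {\bf 121} (1985), 319--350.

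\bibitem[FKMS]{FKMS} \'E. Fouvry, E. Kowalski, Ph. Michel and W. Sawin, {\it Bilinear forms with trace functions}, preprint (2025).

\bibitem[FM]{FM} \'E. Fouvry and Ph. Michel, {\it Sur certaines sommes d'exponentielles sur les nombres premiers}, Ann. Sci. \'Ecole Norm. Sup. {\bf 31} (1998), 93--130.

\bibitem[Il]{Il} L. Illusie, {\it Th\'eorie de Brauer et caract\'eristique d'Euler--Poincar\'e (d'apr\`es P. Deligne)}, Ast\'erisque {\bf 82--83} (1981), 161--172.

\bibitem[Ka]{Ka} N. M. Katz, {\it Sommes exponentielles}, Ast\'erisque {\bf 79} (1980).

\bibitem[KMS]{KMS} E. Kowalski, Ph. Michel and W. Sawin, {\it Bilinear forms with Kloosterman sums and applications}, Ann. of Math. {\bf 186} (2017), 413--500.

\bibitem[KR]{KR} P. Kurlberg and L. Rosenzweig, {\it The Chebotarev density theorem for function fields---incomplete intervals}, Finite Fields Appl. {\bf 73} (2021).

\bibitem[Sh1]{Sh1} I. E. Shparlinski, {\it Finite fields: theory and computation}, Kluwer, Dordrecht, 1999.

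\bibitem[Sh2]{Sh2} I. E. Shparlinski, {\it On the distribution of irreducible trinomials}, Canad. Math. Bull. {\bf 54} (2011), 748--756.

\bibitem[Xu]{Xu} J. Xu, {\it Stratification for multiplicative character sums}, Int. Math. Res. Not. (2020), 2881--2917.

\end{thebibliography}

\end{document}
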